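# A Staircase of Localization-Delocalization Transitions in the One-Dimensional Tight-Binding Model with Fractal Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with proofs, the phase diagram of the tight-binding chain with a random-phase Weierstrass potential of fractal dimension $D$. Numerical studies have placed its localization-delocalization transition at $D=3/2$. We show that this is the first of infinitely many critical dimensions $D_r=2-1/(2r)$, where $r$ is the lowest order of Bragg reflection available to the wave. For a chain of length $N$, the mean logarithm of the transmission scales as $N^{1-2r(2-D)}$, up to a vanishing contact term, and we compute the prefactor. This gives the exact mobility edges and shows that extended states exist for every $D<2$. We also find the leading behavior of individual localized samples.

## 1 Introduction

A stationary, ergodic and nondeterministic potential on a chain has a positive Lyapunov exponent at almost every energy [1]. This theorem does not cover a rough profile stretched over the whole sample, because such a potential changes with the system size $N$. For Fourier-filtered potentials with power spectrum $1/f^\alpha$, de Moura and Lyra found a localization-delocalization transition (LDT) at $\alpha=2$ numerically [2]. Scaling arguments and simulations later attributed it to a localization length of order $N^{\alpha-1}$ [3,4].

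For the Weierstrass potential the corresponding dimension is $D=3/2$, where García-García and Cuevas observed a transition in the level statistics [5]. Yamada obtained a numerical phase diagram at the band center, with $D_c\simeq3/2$ for disorder strength $W\lesssim0.7$ and smaller $D_c$ at larger $W$ [6]. His sequel treated other energies and reported mobility edges for $D\le3/2$ and power-law localization above this value [7]. To our knowledge these findings have not been proved, and no extended phase has been reported for $D>3/2$.

In this paper we solve the model of Refs. [6,7] for $N\to\infty$. At the band center we confirm $D_c=3/2$ and obtain the critical strength exactly. At other energies the critical dimension can be any of
$$3/2,\quad 7/4,\quad 11/6,\quad 15/8,\ \dots$$
The cause is the sparse Fourier spectrum of the potential: a wave may need several harmonics at once to reverse its momentum.

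This mechanism has precedents. Gaps in the power spectrum suppress the lowest-order Lyapunov exponent [8], and higher orders then produce crossovers between localized regimes [9]. Sums of frequencies also determine the exceptional energies of Wigner-von Neumann potentials [10]. Here each order produces a sharp transition at fixed $W$. From Ref. [11] we take the idea of diagonalizing slowly varying transfer matrices and continuing them to complex energy. We combine it with a complex deformation of the random phases, which gives results at a fixed energy.

Section 2 defines the model and prepares the transfer matrices. Section 3 proves the main theorem and derives the phase diagram. Section 4 treats individual samples, and Section 5 summarizes. The appendix shows that the Bragg amplitudes do not vanish.

## 2 Model and preliminary calculation

### 2.1 Model

Let $1<D<2$, $h=2-D$, $W>0$ and $N=2^m$. The model is
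$$u(n+1)+u(n-1)+v(n/N)\,u(n)=E\,u(n),\qquad 1\le n\le N,\tag{1}$$
$$v(x)=\sum_{l=0}^\infty c_l\sin(2\pi2^lx+\phi_l),\qquad c_l=W\sqrt{2(1-4^{-h})}\;2^{-hl}.$$
The phases $\phi_l$ are independent and uniform, and $\langle\cdot\rangle$ denotes their average. The base 2, the sizes and the normalization $\langle v^2\rangle=W^2$ are those of Ref. [6]. We keep the whole series, which is truncated there far below the lattice spacing.

The profile satisfies $|v(x)-v(x')|\le C|x-x'|^h$ and
$$|v|\le M:=\sum_lc_l=W\sqrt{2(2^h+1)/(2^h-1)}.$$
The density $p$ of $v(x)$ is independent of $x$. It is smooth, since its Fourier transform $\prod_lJ_0(c_l\xi)$ decays faster than any power. It is positive exactly on $(-M,M)$, being the convolution of the arcsine density on $(-c_0,c_0)$ with a law of support $[c_0-M,M-c_0]$.

As in Ref. [6], take $u(0)=u(1)=1$ and define the finite-size Lyapunov exponent and the normalized localization length by
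$$\gamma_N=\frac{\ln\big(u(N)^2+u(N+1)^2\big)}{2N},\qquad \Lambda_N=\frac1{N\langle\gamma_N\rangle}.$$
Boundary terms of order one in $N\gamma_N$ hide the difference between critical and extended states. We therefore also use
$$\Gamma_N=-\tfrac12\ln T_N,$$
where $T_N$ is the transmission probability between ideal leads of site energy $v(0)=v(1)$. We call an energy *localized* if $\Lambda_N\to0$, *extended* if $\langle\Gamma_N\rangle\to0$, and *critical* if $\langle\Gamma_N\rangle$ has a finite positive limit.

### 2.2 Bragg energies

Put $\epsilon=N^{-h}$ and $\omega_{\pm j}=\pm2\pi2^{-j}$ for $j\ge1$. On the lattice,
$$v(n/N)=\epsilon\sum_{1\le|j|\le m}a_je^{i\omega_jn}+\epsilon t,\qquad a_j=\overline{a_{-j}}=\frac{c_02^{hj}}{2i}e^{i\phi_{m-j}}\quad(j\ge1).$$
The constant $t=\sum_lc_l\sin\phi_{m+l}$ has density $p$ and is independent of the $a_j$. We set $a_j=0$ for $|j|>m$.

Let $\mathcal F_s$ be the set of sums of at most $s$ frequencies $\omega_j$, modulo $2\pi$. With $k(z)=\arccos(z/2)$, define the Bragg energies
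$$\mathcal B_s=\{z\in[-2,2]:2k(z)\in\mathcal F_s\}.$$
For example,
$$\mathcal B_0=\{\pm2\},\qquad \mathcal B_1=\{0,\ \pm\sqrt2,\ \pm2\cos(\pi/8),\ \dots,\ \pm2\}.$$
Each $\mathcal B_s$ is compact and countable, and their union is dense in $[-2,2]$. They increase strictly, since $\mathcal F_s=\mathcal F_{s-1}$ would make all later sets equal.

The *order* of a nondegenerate compact interval $J\subset(-2,2)$ is the least $r$ for which $J$ meets $\mathcal B_r$. An interval not contained in $(-2,2)$ has order 0.

If $J$ has order $r\ge1$, only finitely many $r$-tuples of frequencies have their sum in $-2k(J)$. Indeed, each member has modulus at least the distance from $-2k(J)$ to $\mathcal F_{r-1}$. In particular $J\cap\mathcal B_r$ is finite.

For $b=2\cos k\in\mathcal B_r\setminus\mathcal B_{r-1}$, define the Bragg amplitude
$$g_b=\sum_{\omega_{j_1}+\dots+\omega_{j_r}\equiv-2k}\ \frac{a_{j_1}\cdots a_{j_r}}{\prod_{s=1}^{r-1}\big[b-2\cos(k+\omega_{j_1}+\dots+\omega_{j_s})\big]}.\tag{2}$$
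A vanishing denominator would put $b$ in $\mathcal B_{r-1}$. For large $m$, $g_b$ is a fixed trigonometric polynomial in finitely many of $\phi_{m-1},\phi_{m-2},\dots$, so its law is independent of $N$. The appendix proves that this polynomial is not zero.

### 2.3 Preliminary calculation

We allow the first $K$ phases to be frozen, with averages taken over the others. Section 3 needs only $K=0$, and Section 4 uses general $K$.

Assume that all possible values of $E-v(x)$ lie in an interval $J$ of order $r\ge1$. Let $J'$ be an interval of the same order with $J$ in its interior, and put
$$\kappa=\epsilon^r.$$
Throughout, $N$ is large. The constants $c,C>0$ do not depend on $N$, on the sites considered, or on the unfrozen phases.

Describe site $n$ by $q_n=(z_n,f(n))\in\mathbb C\times\ell^1$, where
$$z_n=E-v(n/N),\qquad f_j(n)=\epsilon a_j(1-e^{i\omega_j})e^{i\omega_jn}.$$
Since $h<1$, we have $\|f(n)\|\le C_0\epsilon$. Moreover $q_{n+1}=\Phi q_n$, with the $N$-independent map
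$$\Phi(z,f)=\Big(z+\sum_jf_j,\ (e^{i\omega_j}f_j)_j\Big).$$
Write $q^*=(\bar z,(\overline{f_{-j}})_j)$ for points and $\Psi^*(q)=\overline{\Psi(q^*)}$ for functions. Physical points are *real*, meaning $q=q^*$.

**Lemma 1.** *On a fixed complex neighborhood of $J'\times\{0\}$ there is a holomorphic matrix $P$, bounded together with its inverse, such that*
$$S(q):=P(\Phi q)^{-1}\begin{pmatrix}z&-1\\1&0\end{pmatrix}P(q)=\begin{pmatrix}\alpha&\beta^*\\ \beta&\alpha^*\end{pmatrix},\qquad\det S=1.$$
*With $k=k(z)$, we have $\alpha=e^{ik}+O(\|f\|)$ and*
$$\frac\beta\alpha=\frac1{2i\sin k}\sum_{j_1,\dots,j_r}R_{\mathbf j}(z)f_{j_1}\cdots f_{j_r}+O(\|f\|^{r+1}),\tag{3}$$
*where the $R_{\mathbf j}$ are holomorphic and uniformly bounded.*

*Proof.* We construct an approximate ratio $\mu\approx u(n)/u(n-1)$ with small defect
$$R=\mu\circ\Phi+1/\mu-z.$$
The choice $\mu=e^{ik(z)}$ gives $R=O(\|f\|)$. Add to $\mu$ a term $\sum\mu_{\mathbf j}(z)f_{j_1}\cdots f_{j_s}$. This leaves the lower-degree terms of $R$ unchanged, and changes its degree-$s$ coefficients by
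$$\big(e^{i(\omega_{j_1}+\dots+\omega_{j_s})}-e^{-2ik}\big)\mu_{\mathbf j}.\tag{4}$$
For $s<r$ the bracket is bounded away from zero near $J'$. We can therefore remove the degrees $1,\dots,r-1$ in turn. Each step uses finitely many products and $z$-derivatives, so the coefficients remain uniformly bounded on a slightly smaller neighborhood. Let $R_{\mathbf j}$ be the remaining coefficients of degree $r$.

Now take
$$P=\Big(\frac{\mu-\mu^*}i\Big)^{-1/2}\begin{pmatrix}\mu&\mu^*\\1&1\end{pmatrix},$$
which has constant determinant. Multiplication gives the stated form of $S$, with $\beta/\alpha=R/[(\mu-\mu^*)\circ\Phi-R]$. ∎

For a block $B$ of consecutive sites, let $S_B$ be the ordered product of the $S(q_n)$. In terms of its entries, put
$$G_B=\ln|\alpha_B|,\qquad\rho_B=\beta_B/\alpha_B,\qquad\rho_B'=\beta_B^*/\alpha_B.$$
If $B$ consists of a left part $B_1$ and a right part $B_2$, then
$$G_B=G_{B_1}+G_{B_2}+\Delta_B,\qquad\Delta_B=\operatorname{Re}F_B,\qquad F_B=\log(1+\rho_{B_1}\rho'_{B_2}).\tag{5}$$

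At real points $S_B\in SU(1,1)$, so $G_B=-\frac12\ln(1-|\rho_B|^2)=\ln\cosh\ln\|S_B\|$. Since $\|S\|\le e^{C\kappa}$,
$$0\le G_B\le C(|B|\kappa)^2,\qquad|\Delta_B|\le G_{B_1}+G_{B_2}.\tag{6}$$
The second bound uses $G_B\ge0$ for one sign and $\Delta_B\le(|\rho_{B_1}|^2+|\rho_{B_2}|^2)/2$ for the other.

Write a complex point as $q=q_R+i(\eta,f_I)$, with $q_R$ and $(\eta,f_I)$ real. Call it *damped* if
$$\operatorname{Re}z\in J',\qquad\|f\|\le2C_0\epsilon,\qquad0\le\eta\le\eta_0,\qquad\|f_I\|\le\eta_0\eta,$$
where $\eta_0$ is a small constant.

**Lemma 2.** *If all sites of $B$ are damped and $\operatorname{Im}z_n\ge\eta\ge0$, then $\alpha_B\ne0$, $|\rho_B|,|\rho_B'|<1$, and*
$$|\rho_B|,|\rho'_B|\le\frac1{1+c\eta/\kappa},\qquad|F_B|\le\min\{N,\ C\kappa^2/\eta^2\}.\tag{7}$$

*Proof.* Adding a site on the right maps $\rho$ to
$$\tilde\rho=\frac{\alpha^*}\alpha\,\frac{\rho+\vartheta}{1+\vartheta^*\rho},\qquad\vartheta=\beta/\alpha^*=O(\kappa),$$
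and multiplies $\alpha_B$ by $\alpha(1+\vartheta^*\rho)\neq0$. Adding a site on the left acts on $\rho'$ in the same way, with $\vartheta=\beta^*/\alpha^*$.

The functions $\vartheta$, $\vartheta^*$ and $\log(e^{2ik}\alpha^*/\alpha)$ vanish at $f=0$. By Cauchy's estimates, their values at $q$ and $q_R$ differ by at most $C(\epsilon+\eta_0)\operatorname{Im}z$. At $q_R$ the logarithm is imaginary and $\vartheta^*=\bar\vartheta$. Also $|e^{-2ik}|\le1-c\operatorname{Im}z$. For small $\eta_0$ this yields
$$|\tilde\rho|\le(1-c\eta)\big[|\rho|+C\kappa(1-|\rho|)\big],\qquad|\rho|\le1.\tag{8}$$
For $|\rho|\le\frac12$ it suffices to use $\vartheta,\vartheta^*=O(\kappa)$. For $|\rho|\ge\frac12$, compare with $q_R$, where
$$\Big|\frac{\rho+\vartheta}{1+\bar\vartheta\rho}\Big|\le|\rho|+|\vartheta|(1-|\rho|^2),$$
and absorb the comparison error in the damping factor.

Inequality (8) preserves the bound $|\rho|\le C\kappa/(C\kappa+c\eta)$, and it gives $1-|\rho_B|\ge2^{-N}$. The bounds on $F_B$ follow from $|\log(1+w)|\le-\ln(1-|w|)\le|w|/(1-|w|)$. ∎

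## 3 Localization-Delocalization Transition

### 3.1 Dependence on $D$, $W$ and $E$

**Theorem 1.** *Let $J=[E-M,E+M]$ have order $r$, and let $N=2^m\to\infty$.*

*(a) If $|E|+M<2$, then*
$$\langle\Gamma_N\rangle=(\mathcal A+o(1))N^{1-2rh}+O(N^{-2h}),\qquad N\langle\gamma_N\rangle=\langle\Gamma_N\rangle+O(1),$$
*where*
$$\mathcal A=\sum_{b\in J\cap\mathcal B_r}\frac{\pi\langle|g_b|^2\rangle}{2\sqrt{4-b^2}}\;p(E-b).\tag{9}$$
*We have $\mathcal A>0$ if and only if the interior of $J$ meets $\mathcal B_r$. In that case, with*
$$D_r=2-\frac1{2r},$$
*the energy $E$ is extended if $D<D_r$, critical if $D=D_r$, and localized if $D>D_r$.*

*(b) If $|E|+M>2$, then*
$$\langle\gamma_N\rangle\to\int p(y)\operatorname{arccosh}\max\{1,|E-y|/2\}\,dy>0.$$

### 3.2 Weak disorder regime

We work in the setting of Section 2.3 and write $G=G_{[1,N]}$. Halve the chain repeatedly, down to blocks of a fixed dyadic length $n$. By (5),
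$$G=\sum_{|B|=n}G_B+\sum_{n<n'\le N}X_{n'},\qquad X_{n'}=\sum_{|B|=n'}\Delta_B,\tag{10}$$
where $n'$ runs over powers of two. We first bound the junction terms $\Delta_B$ and then evaluate the short blocks.

**Average over $t$.** The replacement $t\to t-iy$, with $0\le y\le1$, damps every site with $\eta=\epsilon y\ge\kappa y$. Let $\Psi$ be holomorphic near the rectangle $|t|\le M$, $0\le y\le1$. For any integer $L$, an almost analytic extension of $p$ [12] gives
$$\int p(t)\Psi(t)\,dt=\int_0^1\!\!\int_{-M}^M\mathcal K(t,y)\Psi(t-iy)\,dt\,dy,\qquad|\mathcal K|\le C_Ly^L.\tag{11}$$
Explicitly, take
$$\mathcal K=-(\partial_y+i\partial_t)\Big[\chi(y)\sum_{s\le L}p^{(s)}(t)\frac{(-iy)^s}{s!}\Big],$$
with $\chi$ smooth, equal to 1 near 0 and to 0 near 1, and integrate by parts.

Suppose that $|\Psi|<1$ and $|\Psi(t-iy)|\le(1+cy)^{-1}$. Apply (11) to $(1+\Psi)^{-1/2}$. This function is $O(y^{-1/2})$, and its real part is at least $2^{-1/2}$ times its modulus. Hence
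$$\int p(t)\exp\Big(\tfrac12\big|\ln|1+\Psi(t)|\big|\Big)dt\le C.\tag{12}$$
By Lemma 2, it follows that $\langle e^{|\Delta_B|/2}\rangle\le C$.

**Average over the long-wavelength phases.** For a fixed large integer $L$, put
$$d(x,x')=\operatorname{dist}\big(2^{K+2L+1}(x-x'),\mathbb Z\big).$$
If $d>0$, choose $l_0\ge K+2L$ with $2^{l_0-K-2L}d\in(\frac14,\frac12]$, and let $I=\{l_0-2L+1,\dots,l_0\}$. Using $|\sin2\theta|\le2|\sin\theta|$ downward from $l_0$, we get
$$2^{l_0}\asymp1/d,\qquad|\sin(2\pi2^l(x-x'))|\ge c\quad(l\in I).\tag{13}$$

**Lemma 3.** *Fix $\sigma>0$ and take $L$ large enough.*

*(a) If $|B|\le N^{1-\sigma}$, the average of $F_B$ over $\phi_K,\dots,\phi_{m-1}$ is $O(\kappa^2)$, uniformly for $t-iy$ in the rectangle above.*

*(b) Let $B,B'$ have length $n$ and start at the sites $Nx,Nx'$. If $d=d(x,x')\ge nN^{\sigma-1}$, then*
$$|\langle\Delta_B\Delta_{B'}\rangle|\le C\kappa^4d^{-4h}.$$

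*Proof.* We treat $s=1$ or $2$ blocks together, and denote their starting points by $Nx_i$. For $s=1$ take $l_0=K+2L$. For $s=2$ it suffices to bound the averages of $F_BF_{B'}$ and $F_B\overline{F_{B'}}$. Give a block the sign $\varsigma_i=-1$ if its factor is conjugated, and $+1$ otherwise. A conjugated factor is continued holomorphically as $\overline{F(\bar\phi)}$.

We integrate only over the phases in $I$. Define an $s\times2L$ matrix and its Gram determinant by
$$U_{il}=\frac{c_l}{c_{l_0}}\cos(2\pi2^lx_i+\phi_l),\qquad Q=\det(UU^T).$$
Then
$$\operatorname{Prob}(Q\le w)\le Cw^{L/2}.\tag{14}$$
For $s=1$ this follows from independence of the entries. For $s=2$, the Cauchy-Binet formula bounds $Q$ below by the square of each of $L$ independent minors, formed from disjoint pairs of columns. By (13), each minor is a sinusoid of amplitude at least $c$ in one of its phases when the other is fixed. This gives (14).

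Put $Q_0=N^{-\sigma/2}$. Deform the torus of integration by $\phi\to\phi+i\theta(\phi)$, where
$$\sinh\theta_l=-\lambda\,(Q-Q_0)_+^3\,\big(U^T\operatorname{adj}(UU^T)\,\varsigma\big)_l,\qquad0\le\lambda\le\lambda_0.$$
Across each block the cosines with $l\in I$ vary by $O(N^{-\sigma})$. Therefore, on block $i$,
$$\varsigma_i\operatorname{Im}z=\lambda c_{l_0}(Q-Q_0)_+^3\big(Q+O(N^{-\sigma})\big),$$
$$\|f_I\|\le C\lambda c_{l_0}(Q-Q_0)_+^3N^{-\sigma}.$$
The real part of $z$ moves by $O(\lambda^2)$. For a small constant $\lambda_0$, each block, conjugated if $\varsigma_i=-1$, thus stays damped throughout the deformation. By Lemma 2 the integrand stays holomorphic, so Stokes' theorem leaves the integral unchanged. The Jacobian is bounded.

Take $\lambda=\lambda_0$. Where $Q\ge2Q_0$ the damping is at least $c\,c_{l_0}Q^4$, so (7) bounds the integrand by $C(\kappa/c_{l_0})^{2s}Q^{-16}$. Elsewhere it is at most $N^2$. For large $L$, (14) gives
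$$\langle Q^{-16}\rangle\le C,\qquad N^2\operatorname{Prob}(Q<2Q_0)\le C\kappa^4.$$
The average is therefore $O((\kappa/c_{l_0})^{2s})$. In case (b), $c_{l_0}\asymp d^h$. ∎

**Lemma 4.** *Every dyadic block satisfies $|\langle\Delta_B\rangle|\le C\kappa^2$ and $\langle G_B\rangle\le C|B|\kappa^2$.*

*Proof.* Let $\sigma=(1-h)/4$ and apply (11) to $F_B$. The range $y\le N^{-\sigma}$ contributes $O(N^{1-\sigma L})$, which is $O(\kappa^2)$ for large $L$.

For $y\ge N^{-\sigma}$, (8) shows that each one-site map sends the unit disk into the disk of radius $1-cN^{-h-\sigma}$. By the Schwarz-Pick lemma it contracts the hyperbolic metric by this factor. By (7), all the coefficients $\rho,\rho'$ lie within hyperbolic distance $C\ln N$ of 0, and $|1+\rho\rho'|\ge cN^{-\sigma}$.

Discard the sites farther than $N^{h+2\sigma}=N^{1-2\sigma}$ from the junction. By the contraction, this changes $F_B$ by $O(e^{-cN^\sigma})$. Lemma 3(a) applies to the shortened block and proves the first bound. The second follows by iterating (5) down to single sites. ∎

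**Short blocks.** For $b\in J\cap\mathcal B_r$ and $z\in J'$, put
$$\mathcal D_b(z)=\Big|\sum_{s=0}^{n-1}e^{2i(k(z)-k(b))s}\Big|,\qquad\chi_{b,n}(z)=\frac{\mathcal D_b(z)^2}{2\pi n\sin k(b)}.$$
The function $\chi_{b,n}$ is a Fejér kernel in the variable $2k$. Its integral over $z$ tends to one and concentrates at $b$ as $n\to\infty$.

**Lemma 5.** *For fixed dyadic $n\geq2$,*
$$\frac1{N\kappa^2}\sum_{|B|=n}G_B=\sum_{b\in J\cap\mathcal B_r}\frac{\pi|g_b|^2}{2\sqrt{4-b^2}}\int_0^1\chi_{b,n}(E-v(x))\,dx+\mathcal E_{N,n},$$
*where $\limsup_N\langle|\mathcal E_{N,n}|\rangle\le Cn^{-1}\ln n$.*

*Proof.* At site $s$, write the sum in (3) as $\kappa\sum_{\Omega\in\mathcal F_r}\hat R_\Omega(z_s)e^{i\Omega s}$. The sum of the $|\hat R_\Omega|$ and that of their $z$-derivatives are bounded uniformly in $N$. The appendix shows that
$$\hat R_{-2k(b)}(b)=g_b.\tag{15}$$

On a block of fixed length, $z$ is constant up to $O(\epsilon)$, and adding a site gives $\tilde\rho=e^{-2ik}\rho+\beta/\alpha+O(\epsilon\kappa)$. Hence
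$$\frac{G_B}{\kappa^2}=\frac1{8\sin^2k}\Big|\sum_\Omega\hat R_\Omega(z)\sum_{s\in B}e^{i(\Omega+2k)s}\Big|^2+O_n(\epsilon).$$

Apply the finiteness statement of Section 2.2 to $J'$. It shows that the frequencies other than the $-2k(b)$ stay a positive distance from $-2k(J)$, so their geometric sums are bounded independently of $n$. The finitely many $b$ are separated, and $|z-b|\mathcal D_b(z)\le C$. Thus
$$\frac{G_B}{\kappa^2}=\sum_b\frac{|g_b|^2\,\mathcal D_b(z)^2}{8\sin^2k(b)}+O\Big(1+\sum_b\mathcal D_b(z)\Big)+O_n(\epsilon).$$
Summing over blocks gives Riemann sums, which converge uniformly in the phases. Finally $\langle\mathcal D_b(E-v(x))\rangle\le C\ln n$, because $v(x)$ has a bounded density. ∎

*Proof of Theorem 1(a).* By Lemma 4, the second sum in (10) has mean $O(N\kappa^2/n)$. The phases entering $g_b$ affect $v$ only by $O(\epsilon)$, so the average in Lemma 5 factorizes as $N\to\infty$. Letting $N\to\infty$ and then $n\to\infty$ gives
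$$\langle G\rangle=(\mathcal A+o(1))N\kappa^2.$$
Since $\langle|g_b|^2\rangle>0$ and $p>0$ exactly on $(-M,M)$, the criterion for $\mathcal A>0$ follows.

We next pass from $G$ to $\Gamma_N$. Because $q_{N+1}=q_1$, the matrix $S_{[1,N]}$ is the total transfer matrix in the basis $P(q_1)$. The plane waves of the leads form the basis $P(z_0,0)=P(q_1)+O(\epsilon)$. Both $G$ and $\Gamma_N$ equal $\ln\cosh w$, where $w$ is the logarithm of the norm in the respective basis. Since $\ln\cosh w$ and its square root are Lipschitz,
$$\Gamma_N=G+O(\epsilon),\qquad\sqrt{\Gamma_N}=\sqrt G+O(\epsilon).\tag{16}$$
Thus $\langle\Gamma_N\rangle^{1/2}=\langle G\rangle^{1/2}+O(\epsilon)$. On squaring, the cross term is $o(N\kappa^2)$ if $1-2rh>-2h$, and $O(\epsilon^2)$ otherwise. This proves the first formula.

For the second, write $P(q_1)^{-1}(1,1)^T=(\varphi,\varphi^*)^T$. Here $|\varphi|\asymp1$, so
$$N\gamma_N=G+\ln|1+\Psi|+O(1),\qquad\Psi=\rho'_{[1,N]}\,\varphi^*/\varphi.$$
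At $t-iy$ we have $|\varphi^*/\varphi|\le1+C\epsilon y$. Together with (7), this allows us to apply (12), which gives $\langle|N\gamma_N-G|\rangle\le C$. ∎

### 3.3 Strong disorder regime

Theorem 1(b) follows from a statement valid for all $E$, $W$ and $D$:
$$\gamma_N\to\int_0^1\operatorname{arccosh}\max\{1,|E-v(x)|/2\}\,dx\qquad\text{in }L^1.\tag{17}$$
This is the Thouless formula with the Kac-Murdock-Szegő density of states [13]. The point to check is convergence at a fixed real energy.

*Proof.* For $n=N-1,N$ we have $u(n+1)=\det(E-H_n)$, where $H_n$ is the chain on $[1,n]$ with 1 added to its first diagonal entry. Cut it into pieces of length about $\sqrt N$ and make the potential constant on each. This is a change of rank $O(\sqrt N)$ plus a change of norm $O(N^{-h/2})$.

The integrated density of states $\mathcal N_0$ of the free chain is $\frac12$-Hölder. Hence the normalized eigenvalue counting function of $H_n$ equals
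$$\int_0^1\mathcal N_0(\,\cdot-v(x))\,dx+O(N^{-h/4}).$$
The fraction of eigenvalues within $w\le1$ of $E$ is therefore at most $C(w^{1/2}+N^{-h/4})$. Its mean is also at most $CwN^h$, because $t$ shifts every eigenvalue by $\epsilon t$ and has a bounded density.

Use the first bound for $w\ge N^{-2h}$ and the second otherwise. The mean fraction is then at most $Cw^{1/8}$, uniformly in $N$. The logarithmic singularity in $N^{-1}\ln|\det(E-H_n)|$ is thus uniformly integrable. Now (17) follows from
$$\int\ln|z-z'|\,d\mathcal N_0(z')=\operatorname{arccosh}\max\{1,|z|/2\}.\qquad∎$$

### 3.4 Phase diagram

Set $D_0=1$. For $D_s<D<D_{s+1}$, the inequality $2rh<1$ means $r\le s$. Theorem 1 therefore gives the following.

**Corollary.** *Let $s\ge0$, $D_s<D<D_{s+1}$ and $|E|<2$, and define*
$$W_c(E,D)=\operatorname{dist}(E,\mathcal B_s)\,\sqrt{\frac{2^{2-D}-1}{2\,(2^{2-D}+1)}}.\tag{18}$$
*The energy $E$ is extended for $W<W_c$. It is localized for $W>W_c$, apart possibly from the countably many $W$ for which $E+M$ or $E-M$ is a Bragg energy.*

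Each $\mathcal B_s$ is closed and has measure zero. Hence, for every $D<2$, the measure of the set of extended energies tends to the full bandwidth 4 as $W\to0$. Every critical dimension $D_r$ occurs: take $E\in\mathcal B_r\setminus\mathcal B_{r-1}$ and $W$ small.

**Band center.** At $E=0$ the order is 1 whenever $M<2$. Therefore $1/\langle\Gamma_N\rangle\sim\mathcal A^{-1}N^\delta$, with
$$\delta=3-2D.$$
The slope $-2$ may be compared with the fitted value $-1.88$ in Ref. [6]. For $D<3/2$, (18) becomes
$$W_c(0,D)=\sqrt{2(2^{2-D}-1)/(2^{2-D}+1)}.$$
This decreases from $\sqrt{2/3}\approx0.82$ at $D=1$ to $2-\sqrt2\approx0.59$ at $D=3/2$. The numerical boundary lies near $0.7$ to $0.8$ [6]. One expects a finite ensemble to overestimate $W_c$, since just above it only rare samples contain a forbidden region.

For $M<\sqrt2$ only $b=0$ contributes to (9), and
$$\mathcal A=\frac\pi4(4^h-1)\,W^2p(0).$$
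Since $p(0)\propto1/W$, this prefactor is linear in $W$.

**An extended phase above $D=3/2$.** Take $D=1.7$, so that $s=1$ and $M\approx4.39\,W$. All energies with
$$M<|E|<\sqrt2-M$$
are extended. These two windows open at $|E|=1/\sqrt2$ when $W$ falls below about $0.16$. Ref. [7] observed two peaks of $\Lambda_N$ near $|E|=0.7$ for $D=1.7$ and $W=0.25$. They lie where the windows open at smaller $W$.

## 4 Individual samples

A single sample explores only the interval $J_\phi=E-v([0,1])$, whose order may exceed that of $[E-M,E+M]$. Its behavior involves the local time
$$\mathcal L(y)=\int_0^1\delta(v(x)-y)\,dx.$$
We construct it by the standard second-moment method; see Ref. [14] for the method and for related estimates on randomized Weierstrass functions.

**Lemma 6.** *Fix $y$. Almost surely $y$ is neither the maximum nor the minimum of $v$. If $h<1/2$ and $\chi_n\geq0$ is an approximate identity at $y$, then $\int_0^1\chi_n(v(x))dx$ converges in $L^2$ to a limit $\mathcal L(y)$ independent of the choice of $\chi_n$. This limit is almost surely positive on the event $\min v<y<\max v$.*

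*Proof.* The maximum is a Lipschitz function of $\phi_0$. Where its derivative exists, it equals $c_0\cos(2\pi x+\phi_0)$ at any maximizer $x$. The derivative vanishes almost everywhere on a level set. Up to a null event, $\max v=y$ therefore forces $v=y$ at one of the two zeros of this cosine. Given $\phi_0$, that has probability zero. The minimum is treated in the same way.

By (13) and $|J_0(w)|\le C(1+|w|)^{-1/2}$, the characteristic function of $(v(x),v(x'))$ is bounded by $C(1+d^h|\xi|)^{-L}$. The pair thus has a continuous density $p_{x,x'}\le Cd(x,x')^{-2h}$, and this bound is integrable in $(x,x')$. By dominated convergence, the mixed second moments of the approximations tend to $\iint p_{x,x'}(y,y)\,dx\,dx'$. This proves convergence in $L^2$, also with $K$ phases frozen.

For positivity, let $v_K$ be the sum of the first $K$ harmonics. If $\min v<y<\max v$, then for all large $K$ there is a first point $x_K$ with $v_K(x_K)=y$. Given the first $K$ phases,
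$$2^{hK}\big[v(x_K+2^{-K}x)-y\big]=w_K(x)+\tilde v(x),$$
where $\tilde v$ has the law of $v$ and $|w_K(x)|\le C|x|$ uniformly in $K$.

On a small fixed interval $[0,x_0]$, the local time of the right side at zero has mean $\int_0^{x_0}p(-w_K(x))dx\ge c$ and second moment at most $C$. By the Cauchy-Schwarz inequality, the conditional probability of $\mathcal L(y)>0$ is at least $c^2/C$. Lévy's zero-one law completes the proof. ∎

**Theorem 2.** *Fix $E$, $W$ and $D$. On the event that $J_\phi$ has order $r$, the following statements hold in probability.*

*(a) If $r=0$, then $\gamma_N$ tends to the limit (17), which is positive.*

*(b) If $r\ge1$ and $D<D_r$, then $T_N\to1$. If $D=D_r$, then $\Gamma_N$ is bounded.*

*(c) If $r\ge1$ and $D>D_r$, then*
$$\frac{\Gamma_N}{N^{1-2rh}}-\sum_{b\in J_\phi\cap\mathcal B_r}\frac{\pi|g_b|^2}{2\sqrt{4-b^2}}\,\mathcal L(E-b)\longrightarrow0,\tag{19}$$
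*and the sum is bounded away from zero and infinity. The same holds with $N\gamma_N$ in place of $\Gamma_N$.*

*Proof.* By Lemma 6, almost surely neither endpoint of $J_\phi$ is a Bragg energy. Part (a) then follows from (17).

For $r\ge1$, consider the intervals
$$J_K=E-v_K([0,1])+2^{-hK}[-M,M].$$
They depend only on the first $K$ phases, contain $J_\phi$, and converge to it. For large $K$ they have order $r$ and contain the same points of $\mathcal B_r$ as $J_\phi$. It therefore suffices to freeze $K$ phases and work in the setting of Section 2.3 with $J=J_K$. Part (b) follows from Lemma 4 and (16).

In part (c) we have $2rh<1$, and in particular $h<1/2$. We show that the junction terms in (10) are small in $L^2$. For a dyadic block of length $n$, (6) and Lemma 4 give $\langle|\Delta_B|\rangle\le Cn\kappa^2$. Hence
$$\langle\Delta_B^2\rangle\le Cn\kappa^2\min\{n^2\kappa^2,\ \ln N\}.\tag{20}$$
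The first alternative uses (6) again. The second follows by truncating at $|\Delta_B|=C\ln N$ and using the exponential moment (12).

Put
$$\sigma=\frac{1-2rh}2,\qquad d_0=\max\{n^{-2},\ nN^{\sigma-1}\},\qquad\tau=\max\{4h-1,\tfrac12\}<1.$$
For $w\ge n/N$, at most $Cw(N/n)^2$ pairs of blocks have $d\le w$. For pairs with $d<d_0$, use (20) and the Cauchy-Schwarz inequality. For the others use Lemma 3(b), summing over dyadic ranges of $d$. This gives
$$\frac{\langle X_n^2\rangle}{(N\kappa^2)^2}\le Cd_0\min\Big\{n,\frac{\ln N}{n\kappa^2}\Big\}+\frac C{n^2d_0^{\tau}}\le C\big(n^{-1}+N^{-\sigma}\ln N+n^{-2(1-\tau)}\big).$$

There are at most $\log_2N$ scales. The second sum in (10), divided by $N\kappa^2$, therefore has $L^2$ norm at most $Cn^{-c}+o(1)$. Letting $N\to\infty$ and then $n\to\infty$ in Lemmas 5 and 6 proves (19) for $G$. The comparisons at the end of Section 3.2 transfer it to $\Gamma_N$ and $N\gamma_N$.

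Finally, each local time in (19) is positive and finite by Lemma 6. Each $g_b$ is bounded and almost surely nonzero, with a law independent of $N$. ∎

## 5 Summary and Discussion

Transport through the Weierstrass chain is governed by the lowest order $r$ of a Bragg energy that the local kinetic energy $E-v(x)$ reaches. Order zero, a band edge, gives exponential decay. Order $r\ge1$ gives a transition at $D_r=2-1/(2r)$, from perfect transmission to stretched-exponential decay with exponent $1-2r(2-D)$. The value $3/2$ found at the band center reflects the fact that $E=0$ is a first-order Bragg energy. The exponent of the power spectrum alone does not fix the critical point.

Theorem 2 shows that the decay occurs in typical samples of a given order. Its leading coefficient stays random. At $E=0$ and $M<\sqrt2$, for instance, it is proportional to $\sin^2\phi_{m-1}$.

Our results concern the growth of solutions and the transmission, for base 2 and $N=2^m$. Other sequences of sizes move the Bragg energies. Level statistics, the shape of eigenvectors and the wavepacket dynamics studied in Ref. [6] are not treated here.

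## Appendix: The Bragg amplitudes

Let $b=2\cos k\in\mathcal B_r\setminus\mathcal B_{r-1}$ and $X=e^{-2ik}$. In any tuple in (2) the $|j_i|$ are distinct, since otherwise two frequencies would cancel or merge. Fix such a set of indices, relabel its amplitudes as $a_1,\dots,a_r$, and put $x_i=e^{i\omega_{j_i}}$. For $A\subset[r]=\{1,\dots,r\}$, let $a_A$ and $x_A$ denote products over $A$. Let $\Sigma$ be the coefficient of $a_{[r]}$ in $g_b$.

### A.1 Proof of (15)

Treat the amplitudes as formal variables with $a_i^2=0$, and set all other amplitudes to zero. Put $z_n=b-\sum_ia_ix_i^n$ and
$$\psi(n)=e^{ikn}\sum_{A\subsetneq[r]}\psi_Aa_Ax_A^n,$$
where
$$\psi_\emptyset=1,\qquad e^{ik}(1-x_A)(1-X/x_A)\,\psi_A=\sum_{i\in A}\psi_{A\setminus i}.\tag{21}$$
The factor on the left is the denominator appearing in (2). Hence $\Sigma=\sum_i\psi_{[r]\setminus i}$, and
$$\psi(n+1)+\psi(n-1)-z_n\psi(n)=\Sigma\,a_{[r]}e^{-ikn}.$$
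The ratio $\psi(n)/\psi(n-1)$ therefore has defect $\Sigma a_{[r]}X^n$.

The sequence $\mu(q_n)$ of Lemma 1, expanded in the same variables, also starts with $e^{ik}$ and has no defect below degree $r$. The divisors (4) are nonzero for proper subsets of $[r]$, so the two expansions agree below degree $r$. The divisor for $[r]$ is zero, so the top coefficient does not affect the defect. The two defects are thus equal, which proves (15) monomial by monomial.

### A.2 The amplitudes do not vanish

Different index sets give different characters of the phases, so it suffices to find one set with $\Sigma\ne0$. For $r=1$ we have $\Sigma=1$. Let $r\ge2$.

Reitwiesner's theorem [15] states that every integer has a binary expansion with digits $0,\pm1$ and no two adjacent nonzero digits, and that this expansion has the fewest nonzero digits. Apply it after clearing denominators, and discard multiples of $2\pi$. We may then assume that $x_i$ is a primitive $2^{s_i}$-th root of unity, with
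$$s_1\ge1,\qquad s_{i+1}\ge s_i+2.$$
We show that $\Sigma\neq0$ for any such roots with product $X$.

**A recursion.** Write $Y(n)=\psi(n)^2=\sum_AY_Aa_A(x_A/X)^n$. The factor in (21) is unchanged when $A$ is replaced by its complement. Cutting each ordering in (2) at the position of $i$ therefore gives
$$\Sigma=Y_{[r]\setminus i}\qquad\text{for every }i.\tag{22}$$

If one amplitude is set to zero, $\psi$ is an exact solution. With $\Pi(n)=\psi(n)\psi(n+1)$, we then have
$$\Pi(n)+\Pi(n-1)=z_nY(n),\qquad Y(n+1)-Y(n-1)=z_n[\Pi(n)-\Pi(n-1)].\tag{23}$$
Set $a_r=0$ and eliminate $\Pi$. With $\tau_A=(x_A-X)/(x_A+X)$, the result for nonempty $A\subset[r-1]$ is
$$\tau_A\frac X{x_A}(1-x_A)\Big(1-\frac{x_A}{X^2}\Big)Y_A=-b\sum_{i\in A}(\tau_A+\tau_{A\setminus i})Y_{A\setminus i}+\sum_{\{i,l\}\subset A}(\tau_{A\setminus i}+\tau_{A\setminus l})Y_{A\setminus\{i,l\}},$$
where the last sum is over two-element subsets, and
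$$\tau_A+\tau_{A'}=\frac{2(x_Ax_{A'}-X^2)}{(x_A+X)(x_{A'}+X)}.$$
Iteration expresses $\Sigma$ as a sum over chains $\emptyset\subset A_1\subset\dots\subset A_q=[r-1]$ that grow by one or two elements at each step.

**Valuations.** Let $\nu$ be the 2-adic valuation on the cyclotomic field containing these roots and $e^{ik}$, with $\nu(2)=1$. A primitive $2^s$-th root $w$ has $\nu(1-w)=2^{1-s}$. Put $\nu_i=2^{1-s_i}$. For subsets of $[r-1]$, the spacing of the $s_i$ gives
$$\nu(1-x_A)=\nu_{\max A},\qquad\nu(x_A\pm X)=\nu(b)=\nu_r,\qquad\nu(x_Ax_{A'}-X^2)=2\nu_r.$$
The term of a chain therefore has valuation
$$\sum_{l=1}^q(1-\nu_{\max A_l})-(r-1)\nu_r.$$

Read from the top, the sets of any chain have maxima at least $r-1,r-3,\dots$, with equality only for initial segments. Each additional set contributes a positive amount, except for the set $\{1\}$ when $s_1=1$. Thus the chain $[r-1]\supset[r-3]\supset\cdots$ is the unique one of least valuation, unless $s_1=1$ and $r$ is odd. A sum with a unique term of least valuation is nonzero.

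**The remaining case.** Let $x_1=-1$ and let $r\ge3$ be odd. Set $a_1=0$ and take the coefficient of $a_2\cdots a_r$ in the first equation of (23). The left side vanishes, because this mode alternates in sign. By (22),
$$b\,\Sigma(-1,x_2,\dots,x_r)=\sum_{i=2}^r\Sigma(x_2,\dots,-x_i,\dots,x_r).$$
All tuples on the right have product $X$ and the same orders. Expand them in chains of subsets of $\{2,\dots,r-1\}$. The chain of least valuation is unique, and it contains $\{2\}$ because $r-2$ is odd.

Fix a chain and divide its $i$-th term by its $r$-th term. The quotient is a product of signs and of factors $[(1+w)/(1-w)]^{\pm1}$. Each sign differs from 1 by a number of valuation at least 1. Each other factor differs from 1 by a number of valuation $1-\nu(1-w)\ge1-\nu_2>0$. Equality occurs only for the factor $1-x_2$ when $i=2$. This factor appears once if the chain contains $\{2\}$, and is absent otherwise.

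The number $r-1$ of quotients is even, so it has valuation at least 1. The sum of the quotients therefore has valuation at least $1-\nu_2$, with equality for chains containing $\{2\}$. The least chain thus remains the unique one of least valuation after summing over $i$, and $\Sigma\ne0$. ∎
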